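\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\title[Birkhoff sections for geodesic flows]{Birkhoff sections for geodesic flows\\ of closed surfaces: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Contreras, Knieper, Mazzucchelli, and Schulz: if a closed orientable Riemannian surface of genus $G\geq1$ has no contractible simple closed geodesic without conjugate points, then its geodesic flow has a Birkhoff section of genus one with $8G-4$ boundary components, all covering waists. Two direct minimizations of length replace the curve shortening flow, and an explicit equation replaces Fried surgery. The same tools give a short proof of the theorem of Alves and Mazzucchelli that the geodesic flow of every closed orientable surface has a Birkhoff section.
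\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a nowhere vanishing vector field $X$ on a closed 3-manifold, with flow $\phi_t$. An immersed compact surface $\Sigma$ is a \emph{surface of section} if $X$ is tangent to $\partial\Sigma$, and the interior of $\Sigma$ is embedded, disjoint from $\partial\Sigma$, and transverse to $X$. It is a \emph{Birkhoff section} if moreover, for some $T>0$, it meets every orbit segment $\phi_{[0,T]}(v)$. The first return map to such a section encodes the flow as a surface diffeomorphism.

Birkhoff \cite{Bir17} constructed these sections for the geodesic flows of positively curved spheres and of negatively curved surfaces. Bangert \cite{Ban93} weakened the curvature assumption on the sphere, and Fried \cite{Fri83} treated transitive Anosov flows. For generic Reeb flows, Birkhoff sections were obtained by means of holomorphic curves in \cite{CM22,CDHR24}.

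Throughout this paper, $(M,g)$ is a smooth closed connected oriented Riemannian surface, $\pi:SM\to M$ is its unit tangent bundle, and $X$ is the geodesic vector field. A \emph{waist} is a simple closed geodesic $\gamma$ such that no absolutely continuous loop sufficiently $C^0$-close to $\gamma$ is shorter than $\gamma$. Our purpose is to give a simpler proof of the first main theorem of Contreras, Knieper, Mazzucchelli, and Schulz \cite{CKMS24}.

\begin{MainThm}\label{mt:A}
Assume that $M$ has genus $G\geq1$, and that every contractible simple closed geodesic of $(M,g)$ has conjugate points. Then $X$ has a Birkhoff section $\Sigma\looparrowright SM$ that is connected, has genus one, and has $8G-4$ boundary components, each covering a waist.
\end{MainThm}

We keep the plan of \cite{CKMS24}, which goes back to Birkhoff: cut $M$ into a disk along a chain of waists, show that no geodesic stays in the disk, and build $\Sigma$ over the chain. In \cite{CKMS24}, the first two steps rest on Grayson's theorem on the curve shortening flow \cite{Gra89}, and the third on Fried surgery and a triangulation of the resulting surface. We proceed as follows.
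\begin{itemize}
\item Each waist is a shortest loop in a homology class mod $2$, under a constraint on its intersections with the previous waists. It is simple because reversing a subloop changes neither the length nor the class.
\item If a geodesic stays in the disk, we minimize length among the loops that surround \emph{some} geodesic. Since the obstacle is allowed to vary, the limit can serve as its own obstacle, and this rules out conjugate points at once.
\item Near a crossing of two waists $\{x=0\}$ and $\{y=0\}$, the section is given by the equation $xy=\sigma^2\dot x\dot y$, where $\sigma$ is a small bump function. Its topology can be read off this equation.
\end{itemize}
The proof is self-contained. It uses only textbook facts, such as the Arzel\`a--Ascoli theorem, the second variation formula, Lefschetz duality, and the Poincar\'e--Hopf theorem.

Another main theorem of \cite{CKMS24} provides a Birkhoff section, of unspecified topology, under non-degeneracy and transversality assumptions. Alves and Mazzucchelli \cite{AM25} removed these assumptions by combining \cite{CKMS24} with Angenent's Morse--Conley theory for the curve shortening flow \cite{Ang05}. Our tools give a short proof of their theorem too.

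\begin{MainThm}\label{mt:B}
For every $(M,g)$, the vector field $X$ has a Birkhoff section.
\end{MainThm}

Here we need one external result, and only for $M=S^2$: the theorem of Lusternik and Schnirelmann that every Riemannian 2-sphere has three distinct simple closed geodesics \cite{LS29,Bal78,Gra89}. It is also used in \cite{CKMS24,AM25}. We do not revisit the remaining theorems of \cite{CKMS24}, namely Bangert's theorem and the one on surfaces of section with escaping orbits.

Several of our ingredients have precedents. Shortening a loop around geodesics that it cannot cross is an old idea; see \cite{Bir17,Ban93,CKMS24}, and \cite{Pet26} for a recent use and further history. Lemma~\ref{l:chain} is the chain lemma of \cite{CKMS24}, and can also be deduced from the work of Freedman, Hass, and Scott \cite{FHS82}. The surface of Section~\ref{ss:equation} is an explicit version of Fried's \cite{Fri83}, see also \cite{CD16}. Its equation is modeled on the complexification of a divide due to A'Campo and Ishikawa \cite{AC98,Ish04}, which was related to geodesic flows in \cite{DO21}. Proposition~\ref{p:two} stands in for the forcing theorems of \cite{AM25}, which say more about the closed geodesics they produce. Its proof combines Birkhoff's shortening process with an argument in the spirit of Wa\.zewski's principle.

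\subsection{Organization of the paper}
Section~\ref{s:prelim} contains two lemmas on shortening loops. In Section~\ref{s:scg} we construct the chain of waists and study the geodesics that avoid it. In Section~\ref{s:sections} we construct the surface of section and prove Theorem~\ref{mt:A}. Section~\ref{s:all} is devoted to Theorem~\ref{mt:B}.

\section{Preliminaries}\label{s:prelim}

\subsection{Crossings and barriers}
Geodesics are defined for all times, and we often identify them with their images. Two geodesics \emph{cross} if they meet transversely. Geodesics with distinct images cross wherever they meet. Moreover, \emph{crossings persist}: if two geodesic segments cross at an interior point of both, then any two curves sufficiently $C^0$-close to them intersect.

A \emph{barrier} is a compact set that is a union of geodesics. For instance, the closure of a geodesic $c$ in $M$ is a barrier. Indeed, it is the projection of the closure of the orbit $\dot c$, and thus a union of geodesics that are locally uniform limits of time translates of $c$.

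A \emph{grid} is a finite union $\Gamma$ of closed geodesics, each of which crosses another one of them. Any geodesic that meets $\Gamma$ crosses $\Gamma$. Since crossings persist,
\begin{equation}\label{e:limit}
\text{\emph{a geodesic that is a limit of curves avoiding a grid avoids it as well.}}
\end{equation}

\subsection{Shortcuts}
We denote by $\rho>0$ the injectivity radius of $(M,g)$ and by $L$ the length. Loops are rectifiable and, unless stated otherwise, parametrized on $\R/\Z$ with constant speed. For $0<r\leq\rho$, an \emph{$r$-shortcut} replaces an arc of length less than $r$ in a loop with the minimizing segment between its endpoints.

\begin{Lemma}\label{l:barrier}
Let $\alpha:[0,1]\to M$ be a curve of length less than $\rho$ avoiding a $($possibly empty$)$ barrier $C$. Then the minimizing segment from $\alpha(0)$ to $\alpha(1)$ avoids $C$, and is homotopic to $\alpha$ in $M\setminus C$ with fixed endpoints.
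\end{Lemma}

\begin{proof}
The minimizing segment $\alpha_t$ from $\alpha(0)$ to $\alpha(t)$ depends continuously on $t$. The set of those $t$ for which $\alpha_t$ meets $C$ is closed and does not contain $0$. It is also open: the endpoints of $\alpha_t$ are not in $C$, so if $\alpha_t$ meets a geodesic contained in $C$, it crosses it at an interior point. Hence this set is empty, and the segments $\alpha_t$ provide the homotopy.
\end{proof}

\begin{Lemma}\label{l:direct}
Let $\FF$ be a non-empty family of loops in $M$ that is stable under $r$-shortcuts for some $r\in(0,\rho]$, and assume that $\ell:=\inf_\FF L>0$. Then every minimizing sequence in $\FF$ has a subsequence converging uniformly to a closed geodesic of length $\ell$. In particular, any loop of length $\ell$ in $\FF$ is a closed geodesic.
\end{Lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence $\zeta_k$ converges uniformly to an $\ell$-Lipschitz map $\gamma:\R/\Z\to M$. Let $0<t-s<\min\{1,r/\ell\}$. For large $k$ we can shortcut $\zeta_k$ along $[s,t]$, and therefore
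\[
\ell\leq(1-(t-s))L(\zeta_k)+d(\zeta_k(s),\zeta_k(t)).
\]
In the limit we obtain $d(\gamma(s),\gamma(t))\geq(t-s)\ell$. Thus equality holds, and $\gamma$ is a geodesic of speed $\ell$.
\end{proof}

\section{Simple closed geodesics on surfaces}\label{s:scg}

\subsection{A chain of waists}

\begin{Lemma}\label{l:chain}
If $M$ has genus $G\geq1$, there are waists $\gamma_1,\dots,\gamma_{2G}$ such that consecutive ones cross at exactly one point, non-consecutive ones are disjoint, and the complement of their union is an open disk.
\end{Lemma}

\begin{proof}
We use coefficients in $\Z/2$. The standard chain of curves on a surface of genus $G$ gives a basis $a_1,\dots,a_{2G}$ of $H_1(M)$ such that $a_i\cdot a_k=1$ if and only if $|i-k|=1$. Suppose that, for some $j\geq0$, we have waists $\gamma_1,\dots,\gamma_j$ in the classes $a_1,\dots,a_j$ that intersect as required. Their union $\Gamma_j$ is homotopy equivalent to a wedge of $j$ circles. For $W:=M\setminus\Gamma_j$, Lefschetz duality gives the exact sequence
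\[
H_1(W)\longrightarrow H_1(M)\xrightarrow{\ b\,\mapsto\,(b\cdot a_1,\dots,b\cdot a_j)\ }(\Z/2)^j\longrightarrow\widetilde H_0(W)\longrightarrow0 .
\]
The second arrow is onto, since the $a_i$ are independent. Hence $W$ is connected, and every class orthogonal to $a_1,\dots,a_j$ is represented by a loop in $W$. If $j=2G$, then $\chi(W)=(2-2G)-(1-2G)=1$, so $W$ is a disk and we are done.

If $j<2G$, let $\FF$ be the family of loops in the class $a_{j+1}$ that avoid $\gamma_1,\dots,\gamma_{j-1}$ and meet $\gamma_j$ for at most one value of the parameter. (For $j=0$ only the class is prescribed, and the steps below involving $\gamma_j$ are omitted.) This family is non-empty. Indeed, since $W$ is connected, some loop $\eta$ crosses $\gamma_j$ once and otherwise stays in $W$. The class $a_{j+1}-[\eta]$ is orthogonal to $a_1,\dots,a_j$, so we obtain an element of $\FF$ by attaching to $\eta$ a loop in $W$.

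Choose $r\in(0,\rho]$ so small that any geodesic segment shorter than $r$ and not contained in $\gamma_j$ meets $\gamma_j$ at most once. Then $\FF$ is stable under $r$-shortcuts. Indeed, by Lemma~\ref{l:barrier}, the class is preserved and the new segment avoids every $\gamma_i$ that the old arc avoided. If the old arc met $\gamma_j$, then one of its endpoints is not on $\gamma_j$, and the new segment meets $\gamma_j$ at most once. Also $\inf_\FF L\geq\rho$, since shorter loops are contractible.

By Lemma~\ref{l:direct}, a minimizing sequence converges to a closed geodesic $\gamma$. Its class is $a_{j+1}$, so it is not an iterate of any of $\gamma_1,\dots,\gamma_j$, and its intersections with them are crossings. Since crossings persist, $\gamma$ belongs to $\FF$, and is a shortest element. It meets $\gamma_j$ exactly once because $a_{j+1}\cdot a_j=1$.

If $\gamma$ crossed itself, reversing one of the two subloops at the crossing would produce a shortest element of $\FF$ with a corner, contrary to Lemma~\ref{l:direct}. So $\gamma$ is an iterate of a simple closed geodesic, and an odd one since $a_{j+1}\neq0$. This simple closed geodesic belongs to $\FF$ too, so by minimality $\gamma$ itself is simple.

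Finally, fix a short parameter interval $I$ around the time at which $\gamma$ meets $\gamma_j$. If a loop $\zeta$, with any parametrization, is sufficiently $C^0$-close to $\gamma$, then replacing $\zeta|_I$ with a minimizing segment yields an element of $\FF$. Hence $L(\zeta)\geq L(\gamma)$, and $\gamma_{j+1}:=\gamma$ is a waist.
\end{proof}

\subsection{Geodesics trapped in a disk}

\begin{Prop}\label{p:trapped}
Let $\Gamma$ be a grid whose complement $B=M\setminus\Gamma$ is an open disk. If $B$ contains a geodesic, then it contains a simple closed geodesic without conjugate points.
\end{Prop}

\begin{proof}
We identify $B$ with the plane. Let us call a loop in $B$ a \emph{lasso} if, for some barrier $C\subset B$, it avoids $C$ and has non-zero winding number around a point of $C$. By \eqref{e:limit}, the closure of the given geodesic is a barrier contained in $B$, so large circles are lassos. Lemma~\ref{l:barrier}, applied to $C\cup\Gamma$, shows that the family of lassos is stable under $\rho$-shortcuts, and that the infimum $\ell$ of their lengths is at least $\rho$. By Lemma~\ref{l:direct}, a minimizing sequence of lassos $\zeta_k$ converges to a closed geodesic of length $\ell$, which lies in $B$ by \eqref{e:limit}.

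This geodesic does not cross itself. Otherwise, as crossings persist, for large $k$ the loop $\zeta_k$ would split into two loops whose lengths tend to limits smaller than $\ell$. Since winding numbers add, one of the two would be a lasso, which is impossible. So the limit is an iterate of a simple closed geodesic $\gamma\subset B$ with $L(\gamma)\leq\ell$.

Parametrize $\gamma$ with unit speed, and let $\nu$ be its outward unit normal and $K$ the Gaussian curvature along it. The lowest eigenvalue $\lambda$ of the operator $f\mapsto-f''-Kf$ on $L(\gamma)$-periodic functions has a positive eigenfunction $f$. For small $s>0$, the loop $\gamma_s=\exp_\gamma(sf\nu)$ is a lasso around the barrier $\gamma$, whence $L(\gamma_s)\geq\ell\geq L(\gamma)$. Therefore
\[
0\leq\frac{d^2}{ds^2}\Big|_{s=0}L(\gamma_s)=\int\big(f'^2-Kf^2\big)\,dt=\lambda\int f^2\,dt,
\]
and $\lambda\geq0$. If $\gamma:\R\to M$ had conjugate points, some solution of $J''+KJ=0$ would vanish at two times $a<b$ and be positive in between. The function $J'f-Jf'$ would be positive at $a$ and negative at $b$, although its derivative $\lambda Jf$ is non-negative on $[a,b]$. This is absurd.
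\end{proof}

\section{Construction of surfaces of section}\label{s:sections}

\subsection{An equation for the section}\label{ss:equation}
Let $\Gamma$ be a finite union of closed geodesics, and $\Lambda\subset SM$ the set of unit vectors tangent to them, which is a finite union of closed orbits. Away from the finitely many multiple points of $\Gamma$, the preimage $\pi^{-1}(\Gamma)$ is a smooth surface, and is transverse to $X$ except along $\Lambda$. We modify it near the multiple points.

Around the multiple points we choose small disjoint closed Riemannian balls, in which all geodesic segments have length less than $1$. Let $Q$ be one of them, with center $q$. We can assume that $\Gamma\cap Q$ consists of $m\geq2$ diameters. In normal coordinates, these are the zero sets of linear functions $x_1,\dots,x_m$. We regard functions on $Q$ as functions on $SQ=\pi^{-1}(Q)$, and denote by a dot the derivative along $X$. The set $\Lambda\cap SQ$ is the disjoint union of the sets $\Lambda_j=\{x_j=\dot x_j=0\}$. Along $\Lambda_j$, the differentials $dx_j$ and $d\dot x_j$ are independent, and $\ddot x_j$ vanishes because $\Lambda_j$ consists of orbit segments. Hence there is a constant $A$ such that
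\begin{equation}\label{e:ddot}
|\ddot x_j|\leq A\big(|x_j|+|\dot x_j|\big)\qquad\text{on }SQ.
\end{equation}
Fix a smooth function $\beta\geq0$ supported in the interior of $Q$ with $\beta(q)>0$. For $\epsilon>0$, we set
\[
\sigma:=\epsilon\beta,\qquad z_j:=x_j+i\sigma\dot x_j,\qquad F:=\Real(z_1\cdots z_m).
\]
We define $Y\subset SM$ to be $\{F=0\}$ over each ball, and $\pi^{-1}(\Gamma)$ elsewhere. The two descriptions agree where $\sigma=0$, and $Y$ contains $\Lambda$.

\begin{Prop}\label{p:surface}
For $\epsilon>0$ small enough, $Y$ is a smooth closed embedded surface, transverse to $X$ outside $\Lambda$. If $\pi(v)\in\Gamma$, then $\phi_{[-1,1]}(v)$ meets $Y$.
\end{Prop}

\begin{proof}
Let $v\in Y\cap SQ$. We must show that $dF\neq0$ at $v$, and that $\dot F\neq0$ if $v\notin\Lambda$.

If $\sigma(v)=0$, then $d\sigma=0$ at $v$ as well, and exactly one $x_j$ vanishes there. Hence $dF$ is a non-zero multiple of $dx_j$, and both claims hold.

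If $\sigma(v)>0$ and $v\in\Lambda_j$, then $z_j$ is the only vanishing factor. Its differential $dx_j+i\sigma\,d\dot x_j$ is onto $\C$, so $dF\neq0$.

If $\sigma(v)>0$ and $v\notin\Lambda$, no $z_j$ vanishes. With $\theta_j=\arg z_j$ and $\theta=\sum_j\theta_j$, we have $F=|z_1\cdots z_m|\cos\theta$, and
\begin{equation}\label{e:theta}
\sigma|z_j|^2\dot\theta_j=\sigma\Imag(\bar z_j\dot z_j)=-(\sigma\dot x_j)^2+\dot\sigma\,x_j\,\sigma\dot x_j+\sigma^2x_j\ddot x_j .
\end{equation}
Both $|x_j|$ and $|\sigma\dot x_j|$ are at most $|z_j|$. Thus \eqref{e:ddot} and \eqref{e:theta} give $\sigma\dot\theta_j=-\sin^2\theta_j+O(\epsilon)$, uniformly in $v$. On $Y$ we have $1=|\sin\theta|\leq\sum_j|\sin\theta_j|$, and therefore
\[
\sigma\dot\theta\leq-\tfrac1m+O(\epsilon)<0 .
\]
Hence $\dot F\neq0$.

For the last assertion, let $\pi(v)\in\Gamma$. We may assume that $v\notin Y$, so that $v$ lies in some $SQ$, with $\sigma(v)>0$ and $v\notin\Lambda$. Let $(a,b)\subset(-1,1)$ be the maximal interval around $0$ on which $\sigma>0$ along the orbit of $v$. If $\phi_a(v)$ or $\phi_b(v)$ lies over $\Gamma$, it belongs to $Y$. Otherwise each $z_j$ is non-zero on $[a,b]$ and real at both ends. It is imaginary exactly when $x_j=0$, and then $\dot\theta_j<0$ by \eqref{e:theta}. So $\theta_j(a)-\theta_j(b)$ is $\pi$ times the number of zeros of $x_j$. Since some $x_j$ vanishes at time $0$, the sum $\theta$ decreases by at least $\pi$, and $\cos\theta$ vanishes somewhere.
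\end{proof}

Cutting $Y$ open along $\Lambda$, we obtain a surface of section $\Sigma\looparrowright SM$, whose interior is $Y\setminus\Lambda$ and whose boundary doubly covers $\Lambda$.

\begin{Lemma}\label{l:Birkhoff}
If every geodesic crosses $\Gamma$, then $\Sigma$ is a Birkhoff section.
\end{Lemma}

\begin{proof}
The vectors whose geodesic crosses $\Gamma$ at some time in $(-n,n)$ form an open subset of $SM$. By compactness, this subset is all of $SM$ for some $n$. By Proposition~\ref{p:surface}, every orbit segment of duration $2n+2$ meets $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{mt:A}}
Let $\Gamma=\gamma_1\cup\dots\cup\gamma_{2G}$ be the grid of Lemma~\ref{l:chain}. Loops in the disk $M\setminus\Gamma$ are contractible. By our assumption and Proposition~\ref{p:trapped}, every geodesic meets $\Gamma$, and therefore crosses it. So the surface $\Sigma$ constructed above is a Birkhoff section, and its boundary components cover the waists $\gamma_i$. It is orientable, because its interior is transverse to $X$. It remains to determine its topology. The multiple points of $\Gamma$ are $2G-1$ double points. At each of them we use the coordinates $(x,y)=(x_1,x_2)$, so that
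\[
F=xy-\sigma^2\dot x\dot y .
\]

\smallskip
\emph{Boundary components.} Let us carry a coorientation of $Y$ along one of the orbits $\pm\dot\gamma_i$, and compare it with a fixed coorientation of $\gamma_i$ in $M$. Over a ball $Q$ in which $\gamma_i=\{y=0\}$, the surface $Y$ is cooriented by $dF$. This equals $x\,dy$ at both ends of the diameter, where $x$ has opposite signs. So the coorientation flips once at each double point on $\gamma_i$. Since $SM$ is orientable, the orbit is one-sided in $Y$ if $\gamma_i$ carries one double point, and two-sided if it carries two. Thus each of the four orbits $\pm\dot\gamma_1,\pm\dot\gamma_{2G}$ gives one component of $\partial\Sigma$, and each of the other $4G-4$ orbits gives two. The total is $8G-4$.

\smallskip
\emph{Connectedness.} As $\dot\gamma_1$ is one-sided, all points of $Y\setminus\Lambda$ close to it lie in the same component $\Sigma_1$ of $Y\setminus\Lambda$. The first return map is a homeomorphism of $Y\setminus\Lambda$, and the return time is bounded. So points very close to $\dot\gamma_1$ return close to $\dot\gamma_1$, and the return map preserves $\Sigma_1$. The orbits through $\Sigma_1$ and the orbits through the other components thus form two disjoint open sets covering the connected manifold $SM\setminus\Lambda$. Hence there are no other components.

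\smallskip
\emph{Genus.} On $SQ$ we use the coordinates $(x,y,\omega)$, where $\omega=\arg(\dot x+i\dot y)$. Then
\[
F=xy-\epsilon^2h\sin2\omega,\qquad h:=\tfrac12\beta^2(\dot x^2+\dot y^2).
\]
The smooth function $h$ does not depend on $\epsilon$, and is positive over $q$. The critical points of the circle-valued function $\omega$ on $Y\cap SQ$ are the solutions of $\partial_xF=\partial_yF=F=0$, that is,
\[
y=\epsilon^2h_x\sin2\omega,\qquad x=\epsilon^2h_y\sin2\omega,\qquad \big(\epsilon^2h_xh_y\sin2\omega-h\big)\sin2\omega=0 .
\]
The first two equations give $x,y=O(\epsilon^2)$, so that $h$ is bounded away from zero. For small $\epsilon$ the third one forces $\sin2\omega=0$, and then $x=y=0$. There are thus exactly four critical points. They are non-degenerate saddles, since near them $\sin2\omega=xy/(\epsilon^2h)$ on $Y$. The boundary of $Y\cap SQ$ consists of fibers of $\pi$, along which $d\omega$ does not vanish. By the Poincar\'e--Hopf theorem, $\chi(Y\cap SQ)=-4$.

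The rest of $Y$ consists of annuli, and gluing or cutting along circles does not affect the Euler characteristic. Therefore
\[
2-2\,\mathrm{genus}(\Sigma)-(8G-4)=\chi(\Sigma)=\chi(Y)=-4(2G-1),
\]
and $\Sigma$ has genus one.\qed

\section{Birkhoff sections for arbitrary metrics}\label{s:all}

\subsection{Closed geodesics meeting two barriers}
Let $N$ be the Riemannian universal cover of $M$, which is a sphere or a plane. Lemma~\ref{l:barrier} holds in $N$, with the same $\rho$ and the same proof.

We recall Birkhoff's shortening process. A \emph{polygon} is a cyclic $n$-tuple $p=(p_1,\dots,p_n)$ of points of $N$ with $d_i:=d(p_i,p_{i+1})\leq\rho/2$. We view it as a loop made of minimizing segments. Let $\mu(p)$ be the polygon whose vertices are the midpoints of the sides of $p$. The map $\mu$ is continuous, and has the following properties.
\begin{itemize}
\item[(i)] If $p$ avoids a barrier, then so does $\mu(p)$, and the two loops are homotopic in the complement of the barrier.
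\item[(ii)] Every accumulation point of the sequence $\mu^k(p)$ is a constant loop or a closed geodesic.
\end{itemize}
Property (i) follows from Lemma~\ref{l:barrier}. For (ii), set $E(p)=\sum d_i^2$. Then
\[
E(\mu(p))\leq\sum\tfrac14(d_i+d_{i+1})^2\leq E(p),
\]
and $E(\mu(p))=E(p)$ only if all sides of $p$ have the same length and $p$ has no corners. By monotonicity and continuity, this equality holds at every accumulation point.

\begin{Prop}\label{p:two}
Let $C_1,C_2\subset N$ be non-empty barriers contained in the interiors of disjoint closed disks $D_1,D_2$. Then some closed geodesic of $N$ meets both $C_1$ and $C_2$.
\end{Prop}

\begin{proof}
We may assume that the disks are smooth. Fix a base point outside them. Let $\eta_j$ be a based loop that runs along a path outside the disks to $\partial D_j$, goes once around $\partial D_j$, and returns along the same path. Since $\partial D_j$ separates $C_1$ from $C_2$, the loop $\eta_j$ is not contractible in $V:=N\setminus(C_1\cup C_2)$. However, there is a Lipschitz homotopy of based loops $(\eta_1^s)_{s\in[0,1]}$ from the constant loop to $\eta_1$ that avoids $C_2$. Likewise, there is one $(\eta_2^t)_{t\in[0,1]}$ from the constant loop to $\eta_2$ that avoids $C_1$. For a large fixed $n$, let $p_{s,t}$ be the polygon inscribed in the concatenation $\eta_1^s*\eta_2^t$ at the times $i/n$. By Lemma~\ref{l:barrier}, $p_{s,t}$ avoids $C_1$ when $s\in\{0,1\}$, and avoids $C_2$ when $t\in\{0,1\}$. Moreover, $p_{0,0}$ is constant, while $p_{1,0}$ and $p_{0,1}$ are not contractible in $V$.

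Let $U_j\subset[0,1]^2$ be the open set of those $(s,t)$ such that $\mu^k(p_{s,t})$ avoids $C_j$ for some $k$, and hence, by (i), for all larger $k$. On $U_1\cap U_2$, we set $w(s,t)=1$ if $\mu^k(p_{s,t})$ is contractible in $V$ for large $k$, and $w(s,t)=0$ otherwise. By (i), the function $w$ is well defined and locally constant, with $w(0,0)=1$ and $w(1,0)=w(0,1)=0$.

Suppose that $U_1\cup U_2=[0,1]^2$. The vertical sides of the square lie in $U_1$, and the horizontal ones in $U_2$. The Mayer--Vietoris connecting homomorphism therefore sends the boundary of the square, which is a null-homologous cycle, to
\[
\pm\big([0,0]-[1,0]+[1,1]-[0,1]\big)\in H_0(U_1\cap U_2;\Z).
\]
This class must vanish. Evaluating $w$ on it gives $1+w(1,1)=0$, which is absurd.

Hence, for some $(s,t)$, all the polygons $\mu^k(p_{s,t})$ meet both $C_1$ and $C_2$. Their lengths are bounded, so they accumulate on a polygon meeting both barriers. This polygon is not constant, and by (ii) it is a closed geodesic.
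\end{proof}

\subsection{Proof of Theorem~\ref{mt:B}}
We first choose a connected grid $\Gamma_0$. If $M$ has positive genus, we take the one of Lemma~\ref{l:chain}. If $M=S^2$, any two disjoint connected barriers can be separated by a smooth circle, so Proposition~\ref{p:two} applies to them. Take two distinct simple closed geodesics, provided by the theorem of Lusternik and Schnirelmann. Either they cross, or they are disjoint and a third closed geodesic crosses both. In either case there are two closed geodesics that cross each other, and we let $\Gamma_0$ be their union.

We claim that every geodesic $c$ crosses some closed geodesic. This is clear if $c$ meets $\Gamma_0$. Otherwise, by \eqref{e:limit}, its closure $C$ is a connected barrier disjoint from $\Gamma_0$. There is then a closed geodesic $\gamma$ that meets both $C$ and $\Gamma_0$. On the sphere, this is Proposition~\ref{p:two}. In positive genus, we apply that proposition to the lifts of $C$ to two distinct lifts of the disk $M\setminus\Gamma_0$, and project the resulting closed geodesic to $M$. Now $\gamma$ meets a geodesic $c'\subset C$ that is a limit of time translates of $c$. Unlike $\gamma$, the geodesics $c$ and $c'$ avoid $\Gamma_0$, so they can meet $\gamma$ only by crossing it. Thus $c'$ crosses $\gamma$, and since crossings persist, so does $c$.

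The vectors whose geodesic crosses a given closed geodesic form an open subset of $SM$. By the claim and compactness, there is a finite union of closed geodesics that every geodesic crosses. Lemma~\ref{l:Birkhoff} provides a Birkhoff section.\qed

\end{document}
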